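# A short proof of DeBacker's parametrization of nilpotent orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeBacker showed that the nilpotent orbits of a reductive group over a complete discretely valued field are parametrized by classes of distinguished Moy–Prasad cosets of any fixed depth. We give a short proof of the full theorem under the original hypotheses. It uses no Slodowy slice, no orbit closures, no morphisms of group schemes, and no building over an extension field.

## 1. Introduction

**Previous work.** The theorem is [DeB, Theorem 5.6.1], and its proof occupies Sections 3–5 of that paper. It builds on the depth-zero work of Barbasch and Moy [BM], an argument of Waldspurger [W], and lemmas whose proofs are due to Kushnirsky and Prasad.

Sommers [S] proved an equivalent statement by other methods for split simple adjoint groups over $\mathbb C((t))$ in depth zero. McNinch [McN] proved a depth-zero variant for groups that split over an unramified extension. The correspondence is made explicit for classical groups in [N] and [BMNY]. Portilla [P] extends it to symmetric spaces by following DeBacker's steps. Applications such as [O] and [CO] quote DeBacker's results. I know of no other proof of the theorem in full generality.

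**What is new.** The contribution is the proof, which replaces four parts of the original.

1. **The minimal orbit in a coset** (Proposition 3). We compare ranks and use the identity $[H,Z]-2Z=(\operatorname{ad}H-2)(Z-X)$. This replaces the slice decomposition, the quoted result that the slice meets the orbit in one point, and the closure argument of [DeB, §5.2].
2. **Placing a triple in the building** (Proposition 4). We use the Iwasawa decomposition and take lowest weight components. This replaces [DeB, §§4.4–4.5], which use the maximal unramified extension, group schemes, and fixed-point descriptions of the buildings of Levi subgroups.
3. **Well-definedness** (Proposition 5). By working at a generic point of a segment, we lift two associated cosets at once. The comparison of parahoric actions in [DeB, §§3.5, 5.4] is then unnecessary.
4. **Maximal facets** (Lemma 6). We detect them by the dimension of the Moy–Prasad quotient. We need neither the theory of centres of facets [DeB, §3.2] nor the transitivity proofs [DeB, 3.3.7, 3.6.3]. We also obtain a description of distinguished cosets that does not mention triples.

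**What is borrowed.** The overall strategy, the lifting by $(\operatorname{ad}X)^2$, the fixed point of a bounded $\mathrm{SL}_2$, and the use of convexity come from [BM] and [DeB]. Polynomial projections and successive approximation appear in [DeB, 5.2.1], following [W]. The identity in item 1 is the infinitesimal form of the Kostant–Slodowy contraction.

No result proved in [DeB] is used. The outside inputs are listed in Section 3.

## 2. The theorem

### Notation

Let $k$ be complete for a nontrivial discrete valuation, with ring of integers $R$, uniformizer $\varpi$, and perfect residue field $\mathfrak f$. Let $p$ be the characteristic of $\mathfrak f$, with $p=\infty$ in characteristic zero. Integers $j$ with $0<|j|<p$ are units in $R$.

Let $\mathbf G$ be a reductive $k$-group, not necessarily connected, with Lie algebra $\mathfrak g\ne0$. Put $G=\mathbf G(k)$ and write $gW$ for $\operatorname{Ad}(g)W$. An element $W$ is *nilpotent* if $\lim_{t\to0}\lambda(t)W=0$ for some $k$-cocharacter $\lambda$. The dimension of $GW$ is that of the algebraic orbit. When $\lambda$ is given, $\mathfrak g(i)$ denotes its weight space of weight $i$.

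Let $\mathcal B$ be the enlarged building. For $x\in\mathcal B$ we have the Moy–Prasad lattices $\mathfrak g_{x,s}\supset\mathfrak g_{x,s+}$ and subgroups $G_{x,s}$. We also have the parahoric subgroup $G_x$ and its reductive quotient $G_x/G_x^+=\mathsf G_x(\mathfrak f)$. Put
$$V_{x,s}=\mathfrak g_{x,s}/\mathfrak g_{x,s+},\qquad \bar{\mathfrak g}_x=\bigoplus_{s\in\mathbb R/\ell\mathbb Z}V_{x,s}.$$
Here $\ell$ is the valuation of $\varpi$, and multiplication by $\varpi$ identifies $V_{x,s}$ with $V_{x,s+\ell}$. Then $\bar{\mathfrak g}_x$ is a Lie algebra over $\mathfrak f$ on which $\mathsf G_x$ acts. The *depth* of $W$ at $x$ is $\sup\{s:W\in\mathfrak g_{x,s}\}$.

A *triple* is $\tau=(Y,H,X)\in\mathfrak g^3$, possibly zero, with $X$ nilpotent and
$$[H,X]=2X,\qquad [H,Y]=-2Y,\qquad [X,Y]=H.$$
For $0\le n<p$, let $L(n)$ be the $n$th symmetric power of the standard representation of $\mathrm{SL}_2$. It has a basis $v_0,\dots,v_n$ with
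$$Hv_j=(n-2j)v_j,\qquad Yv_j=v_{j+1},\qquad Xv_j=j(n-j+1)v_{j-1},\tag{1}$$
where $v_{-1}=v_{n+1}=0$.

### Hypotheses

Fix $r\in\mathbb R$. We use the following parts of the hypotheses of [DeB, §4.2], for this $r$ only. (H1) comes from 4.2.1, (H2) from 4.2.3–4.2.5, and (H3) from 4.2.7.

**(H1)** If a nonzero coset $e\in V_{x,r}$ contains a nilpotent element, it extends to an $\mathfrak{sl}_2$-triple $(f,h,e)\in V_{x,-r}\times V_{x,0}\times V_{x,r}$ under which $\bar{\mathfrak g}_x$ is a direct sum of modules $L(n)$ with $n\le p-3$. There is an $\mathfrak f$-cocharacter $\bar\lambda$ of $\mathsf G_x$ whose weights $i$ on $\bar{\mathfrak g}_x$ satisfy $|i|\le p-3$, and $\operatorname{ad}h$ acts by $i$ in weight $i$.

**(H2)** Every nilpotent $X$ satisfies $(\operatorname{ad}X)^m=0$ for some $m\le p-2$. (In particular $p\geq 3$.) It extends to a triple $(Y,H,X)$, unique up to conjugacy by $C_G(X)$. Every triple is the image of the standard one under $d\varphi$, for a $k$-homomorphism $\varphi:\mathrm{SL}_2\to\mathbf G$ with
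$$\operatorname{Ad}\varphi\begin{pmatrix}1&t\\0&1\end{pmatrix}=\exp(t\operatorname{ad}X),\qquad \operatorname{Ad}\varphi\begin{pmatrix}1&0\\t&1\end{pmatrix}=\exp(t\operatorname{ad}Y)\qquad(t\in k).$$

**(H3)** For $s>0$ and $N\in\mathfrak g_{x,s}$ there is $g\in G_{x,s}$ such that $gW\equiv W+[N,W]$ modulo $\mathfrak g_{x,(r+s)+}$ for all $W\in\mathfrak g_{x,r}$.

### Statement

The *facet* $F(x)$, called a generalized $r$-facet in [DeB], is the set of $y\in\mathcal B$ with $\mathfrak g_{y,r}=\mathfrak g_{x,r}$ and $\mathfrak g_{y,r+}=\mathfrak g_{x,r+}$. Put $V_{F(x)}=V_{x,r}$.

A *pair* $(F,e)$ consists of a facet $F$ and a coset $e\in V_F$, which we regard as a subset of $\mathfrak g$. It is *degenerate* if $e$ contains a nilpotent element.

Pairs $(F,e)$ and $(F',e')$ are *aligned* if $e\cap e'\neq\emptyset$ and, for some apartment $\mathcal A$, the sets $F\cap\mathcal A$ and $F'\cap\mathcal A$ are nonempty and have the same affine span. Write $(F,e)\sim(F',e')$ if $(F,e)$ is aligned with $(gF',ge')$ for some $g\in G$.

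For a triple $\tau$ put
$$\mathcal B(\tau)=\{x\in\mathcal B: X\in\mathfrak g_{x,r},\ Y\in\mathfrak g_{x,-r}\}.$$
We say that $\tau$ *lifts* $(F,e)$ if $F\subset\mathcal B(\tau)$ and $X\in e$. A facet in $\mathcal B(\tau)$ is *maximal* if it lies in the closure of no other facet in $\mathcal B(\tau)$. A degenerate pair $(F,e)$ is *distinguished* if $F$ is maximal in $\mathcal B(\tau)$ for every lift $\tau$. Let $I_r^d$ be the set of distinguished pairs.

**Theorem.** *Assume* (H1)–(H3).

(a) *For each degenerate pair $(F,e)$, there is a unique nilpotent orbit $\mathcal O(F,e)$ of minimal dimension meeting $e$. Degenerate pairs related by $\sim$ have the same orbit.*

(b) *The relation $\sim$ is an equivalence relation on $I_r^d$, and $(F,e)\mapsto\mathcal O(F,e)$ is a bijection from $I_r^d/{\sim}$ onto the set of nilpotent $G$-orbits in $\mathfrak g$.*

(c) *A degenerate pair $(F,e)$ is distinguished if and only if it minimizes $\dim V_F$ among the degenerate pairs with the same orbit.*

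Parts (a) and (b) are DeBacker's theorem.

## 3. Standard facts

We use one theorem of Jacobson [J]; see also [C, 5.4.8]. In characteristic zero it is Weyl's theorem.

**(J)** Consider a finite-dimensional $\mathfrak{sl}_2$-module over an algebraically closed field of characteristic $0$ or at least $m+2$. If $X^m$ and $Y^m$ act as zero, it is a direct sum of modules $L(n)$ with $n<m$.

We also use the following basic facts about buildings and filtrations [BT, T, MP, KP]. Let $\mathcal A$ be the apartment of a maximal split torus $\mathbf S$, and let $\Psi$ be its set of affine roots.

**(B1)** The group $G$ acts isometrically on $\mathcal B$. Any two points lie in an apartment. The stabilizer of $x$ is transitive on the apartments containing $x$. Every bounded subgroup of $\mathbf G^\circ(k)$ fixes a point.

**(B2)** We have $g\mathfrak g_{x,s}=\mathfrak g_{gx,s}$ and $[\mathfrak g_{x,s},\mathfrak g_{x,t}]\subset\mathfrak g_{x,s+t}$. The finite depths at $x$ form finitely many classes modulo $\ell$. The subgroups $G_{x,s}$ shrink to the identity as $s\to\infty$.

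**(B3)** We have $\Psi=-\Psi$, and only finitely many affine roots take a given value somewhere on a given bounded set. For $x\in\mathcal A$,
$$\mathfrak g_{x,s}=\mathfrak m_s\oplus\sum_{\psi(x)\ge s}\mathfrak g_\psi .\tag{2}$$
Here $\mathfrak m_s$ is a lattice in the zero weight space of $\mathbf S$, independent of $x$. The lattice $\mathfrak g_\psi$ lies in the root space of the gradient of $\psi$, and decreases strictly as $\psi$ increases.

For a cocharacter $\lambda$ of $\mathbf S$ we have $d\lambda(1)\in\mathfrak m_0$. By (2), each $\mathfrak g_{x,s}$ is graded by $\lambda$, and moving $x$ to $x+c\lambda$ adds $ci$ to depths in $\mathfrak g(i)$.

**(B4)** Let $\lambda$ be a $k$-cocharacter, $\mathbf P_\lambda$ the parabolic subgroup with Lie algebra $\bigoplus_{i\ge0}\mathfrak g(i)$, and $\mathbf U_\lambda$ its unipotent radical. Every point of $\mathcal B$ can be moved by $\mathbf U_\lambda(k)$ into the apartment of a maximal split torus containing $\lambda$. This is the Iwasawa decomposition $\mathcal B=\mathbf P_\lambda(k)\mathcal A$, for $\lambda$ in $\mathbf S$ [BT, I, 7.3.1], combined with the Levi decomposition of $\mathbf P_\lambda$.

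**(B5)** For $x\in\mathcal A$, the torus $\mathbf S$ reduces to a maximal split torus of $\mathsf G_x$, compatibly with cocharacters and weight spaces. All maximal split tori of $\mathsf G_x$ are conjugate under $\mathsf G_x(\mathfrak f)$. That group is generated by the images of a subgroup of $G_x$ fixing $\mathcal A$ pointwise and of the affine root groups $U_\psi$ with $\psi(x)=0$. The group $U_\psi$ fixes the half-apartment $\psi\ge0$.

For $x\in\mathcal A$ put $\Psi_x=\{\psi\in\Psi:\psi(x)=r\}$.

**Lemma 1.** *Let $x,y\in\mathcal A$.*

(a) *$F(x)=F(y)$ if and only if each $\psi-r$ has the same sign ($+$, $0$ or $-$) at $x$ and $y$. In that case $\mathfrak g_{x,-r}=\mathfrak g_{y,-r}$. Hence each $\mathcal B(\tau)$ is a union of facets.*

(b) *$F(x)\cap\mathcal A$ and $F(y)\cap\mathcal A$ have the same affine span if and only if $\Psi_x=\Psi_y$. In that case $\mathfrak g_{x,r}\cap\mathfrak g_{y,r}$ maps onto $V_{x,r}$ and onto $V_{y,r}$ with the same kernel.*

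(c) *If $\Psi_x\subset\Psi_y$, then $\dim V_{x,r}\le\dim V_{y,r}$.*

*Proof.* By (2), $\mathfrak g_\psi\subset\mathfrak g_{x,r}$ exactly when $\psi(x)\ge r$, and $\mathfrak g_\psi\subset\mathfrak g_{x,r+}$ exactly when $\psi(x)>r$. Together with $\Psi=-\Psi$, this gives (a).

It follows that $F(x)\cap\mathcal A$ is open in the affine subspace where all $\psi\in\Psi_x$ equal $r$. This gives the first claim of (b).

The rest is read off from (2), one weight space at a time. The zero weight space contributes $\mathfrak m_r/\mathfrak m_{r+}$ to $V_{x,r}$. A root space contributes only if its root is the gradient of some $\psi\in\Psi_x$. It then contributes $\mathfrak g_\psi$ modulo the next smaller lattice, which depends only on $\psi$. ∎

*Comparison with the wording of [DeB].* The isomorphism $V_{x,r}\cong V_{y,r}$ in (b) is DeBacker's natural identification. Two cosets correspond under it exactly when they meet, so our $\sim$ is his Definition 3.6.2. If $x\in\mathcal B(\tau)$, then $H=[X,Y]\in\mathfrak g_{x,0}$, so $\tau$ reduces to a triple $(f,h,e)$. Thus our lifts are the triples in his Definition 5.5.1. Nilpotency of $X$ is part of his definition of $\mathcal B(\tau)$ [DeB, 5.1.1, 5.1.3].

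## 4. The minimal orbit in a coset

In this section and the next, fix a triple $\tau=(Y,H,X)$ and a homomorphism $\varphi$ as in (H2). Put $\lambda(t)=\varphi(\operatorname{diag}(t,t^{-1}))$. Then $H=d\lambda(1)$, $X\in\mathfrak g(2)$ and $Y\in\mathfrak g(-2)$. In particular $Y$ is nilpotent.

Define two commuting operators on $\mathfrak g$:
$$T=\operatorname{ad}X\circ\operatorname{ad}Y,\qquad E=\operatorname{ad}H-2.$$

**Lemma 2.** *The operators $T$ and $E$ are diagonalizable, and $T\mathfrak g=[X,\mathfrak g]$. The nonzero eigenvalues of $T$, and all eigenvalues of $E$ on $\ker T$, are units in $R$. Moreover $\dim GX=\dim[X,\mathfrak g]$.*

*Proof.* By (H2) and (J), $\mathfrak g\otimes\bar k$ is a direct sum of modules $L(n)$ with $n\le p-3$. In such a summand, (1) gives
$$Tv_{j-1}=j(n-j+1)v_{j-1}\quad(1\le j\le n),\qquad Tv_n=0,\qquad Ev_n=-(n+2)v_n.$$
This proves everything except the last claim.

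By the exponential formulas in (H2), $\mathrm{SL}_2(k)$ acts on each summand as the symmetric power. So $v_j$ has $\lambda$-weight $n-2j$. The number of summands therefore equals $\dim\mathfrak g(0)+\dim\mathfrak g(1)$, and it also equals $\dim\ker\operatorname{ad}X$. The $\mathbf P_\lambda$-orbit of $X$ lies in weights at least $2$, so
$$\dim C_{\mathbf G}(X)\ \ge\ \dim\mathfrak g(0)+\dim\mathfrak g(1)=\dim\ker\operatorname{ad}X.$$
The reverse inequality always holds. ∎

**Proposition 3.** *If $x\in\mathcal B(\tau)$, then $GX$ is the unique nilpotent orbit of minimal dimension meeting $X+\mathfrak g_{x,r+}$.*

*Proof.* Write $d$ for depth at $x$. The operators $T$ and $E$ do not lower depth, so neither do polynomials in them over $R$. By Lemma 2, the inverse of $E$ on $\ker T$ is such a polynomial. Hence $E$ preserves depth on $\ker T$.

The projection onto $\ker T$ along $[X,\mathfrak g]$ is $\kappa=\prod_c(1-T/c)$, where $c$ runs over the nonzero eigenvalues of $T$. Write $\kappa=1-Tq(T)$ with $q\in R[t]$, and put $\sigma=\operatorname{ad}Y\circ q(T)$. For all $W\in\mathfrak g$,
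$$W=[X,\sigma W]+\kappa W,\qquad d(\sigma W)\ge d(W)-r,\qquad d(\kappa W)\ge d(W).\tag{3}$$

Let $Z=X+D$ be nilpotent, with $D\neq0$ and $d(D)=r+s$ for some $s>0$. For $W\in[X,\mathfrak g]$, (3) gives
$$[Z,\sigma W]=W+[D,\sigma W],\qquad d([D,\sigma W])\ge d(W)+s.\tag{4}$$
So $W\mapsto[Z,\sigma W]$ is a depth-preserving linear injection $[X,\mathfrak g]\to[Z,\mathfrak g]$. By Lemma 2, applied to both $X$ and $Z$, we get $\dim GZ\ge\dim GX$.

Suppose the dimensions are equal, so that this injection is onto. We must show that $Z\in GX$. Since $Z$ belongs to a triple, $2Z\in[Z,\mathfrak g]$. Hence
$$ED=[H,Z]-2Z\in[Z,\mathfrak g].$$
Therefore $ED=W+[D,\sigma W]$ for some $W\in[X,\mathfrak g]$ with $d(W)=d(ED)\ge r+s$. Applying $\kappa$ gives $E\kappa D=\kappa[D,\sigma W]$. As $E$ preserves depth on $\ker T$, (4) yields
$$d(\kappa D)\ge r+2s.$$

Apply (H3) to $N=\sigma D\in\mathfrak g_{x,s}$. We obtain $g\in G_{x,s}$ such that, modulo $\mathfrak g_{x,(r+s)+}$,
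$$gZ\equiv Z+[\sigma D,Z]\equiv X+D-[X,\sigma D]=X+\kappa D\equiv X.$$
Thus $d(gZ-X)>d(Z-X)$.

Repeat this step with $gZ$ in place of $Z$. Either we reach $X$, or we obtain elements $g_i\in G_{x,s_i}$ with $s_i$ strictly increasing. In the second case $s_i\to\infty$ by (B2). Since $k$ is complete, the products $g_i\cdots g_1$ converge to an element of $G$ carrying $Z$ to $X$. ∎

In particular, the only lift of a pair $(F,0)$ is the zero triple, in agreement with the convention of [DeB, §5.3].

## 5. Every triple occurs in the building

**Proposition 4.** *The set $\mathcal B(\tau)$ is nonempty.*

*Proof.* The bounded group $\varphi(\mathrm{SL}_2(R))$ fixes a point $z$. So $\exp(\operatorname{ad}X)$ and $\exp(\operatorname{ad}Y)$ preserve $\mathfrak g_{z,0}$. Their logarithms $\operatorname{ad}X$ and $\operatorname{ad}Y$ preserve it too, because by (H2) the logarithm series are finite with denominators less than $p$.

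By (B4), choose $u\in\mathbf U_\lambda(k)$ such that $y=uz$ lies in the apartment of a torus containing $\lambda$. The lattice $\mathfrak g_{y,0}$ is preserved by $\operatorname{ad}(uX)$ and $\operatorname{ad}(uY)$. By (B3) it contains $H$, so it contains $[H,uX]$ and $[H,uY]$.

Now $uX-X$ has weights greater than $2$, and $uY-Y$ has weights greater than $-2$. So the weight $2$ component of $[H,uX]$ is $2X$, and the weight $-2$ component of $[H,uY]$ is $-2Y$. Since $\mathfrak g_{y,0}$ is graded by $\lambda$ and $2$ is a unit, it contains $X$ and $Y$. By (B3), $y+\frac r2\lambda\in\mathcal B(\tau)$. ∎

## 6. Lifting two cosets at once

**Proposition 5.** *Let $(F,e)$ be degenerate and aligned with $(F',e')$. Then $(F,e)$ has a lift $(Y,H,X)$ with $X\in e'$. In particular, taking the two pairs equal, every degenerate pair has a lift.*

*Proof.* Choose an apartment $\mathcal A$ witnessing the alignment, points $x\in F\cap\mathcal A$ and $y\in F'\cap\mathcal A$, and an element $Z\in e\cap e'$. By Lemma 1(b), $\Psi_x=\Psi_y$, and an element of $\mathfrak g_{x,r}\cap\mathfrak g_{y,r}$ lies in $e$ if and only if it lies in $e'$. If $e=0$, the zero triple works. Assume $e\ne0$.

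*Choice of $X$.* Since $\Psi_x=\Psi_y$, moving $x$ slightly toward $y$ keeps it in $F$. We may therefore assume that every affine root vanishing at $x$ also vanishes at $y$. By (B5), every element of $\mathsf G_x(\mathfrak f)$ then has a representative in $G_x$ that fixes $y$.

Take $(f,h,e)$ and $\bar\lambda$ from (H1) at $x$. By the conjugacy statement in (B5), there is $g\in G_x$ fixing $y$ such that $\bar\lambda$ lifts to a cocharacter $\lambda$ of the torus of $g\mathcal A$. This apartment contains $x$ and $y$, so the filtrations at both points are graded by $\lambda$.

If $|i|\le p-3$ and $i=\pm2$ in $\mathfrak f$, then $i=\pm2$ in $\mathbb Z$, with the same sign. Since $[h,e]=2e$, it follows that $e$ has $\bar\lambda$-weight $2$. Let $X$ be the weight $2$ component of $Z$. Then $X$ is nilpotent and lies in $\mathfrak g_{x,r}\cap\mathfrak g_{y,r}$. It lies in $e$, and hence in $e'$.

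*Completing the triple.* By (1) and the same remark about integers, $(\operatorname{ad}e)^2$ is injective on the $(-2)$-eigenspace of $\operatorname{ad}h$ in $\bar{\mathfrak g}_x$. Hence
$$(\operatorname{ad}X)^2:\mathfrak g(-2)\to\mathfrak g(2)$$
adds exactly $2r$ to the depth at $x$ of each nonzero element. So it is injective. It is bijective because opposite weight spaces of a reductive group have equal dimension.

Thus there is $Y\in\mathfrak g(-2)\cap\mathfrak g_{x,-r}$ with $(\operatorname{ad}X)^2Y=-2X$. Put $H=[X,Y]$, so that $[H,X]=2X$. The element $[H,Y]+2Y$ lies in $\mathfrak g(-2)$, and
$$[X,[H,Y]+2Y]=[[X,H],Y]+[H,H]+2H=0.$$
By injectivity it is zero. So $\tau=(Y,H,X)$ is a triple with $x\in\mathcal B(\tau)$, and $F\subset\mathcal B(\tau)$ by Lemma 1(a). ∎

## 7. Maximal facets

**Lemma 6.** *For a triple $\tau$ and $x\in\mathcal B(\tau)$, the following are equivalent.*

(i) *$F(x)$ is maximal in $\mathcal B(\tau)$.*

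(ii) *$\Psi_x\subset\Psi_y$ for every $y\in\mathcal B(\tau)$ and every apartment containing $x$ and $y$.*

(iii) *$\dim V_{x,r}\le\dim V_{y,r}$ for every $y\in\mathcal B(\tau)$.*

*Proof.* Consider the condition
$$\mathfrak g_{x,r+}\subset\mathfrak g_{z,r+}\subset\mathfrak g_{z,r}\subset\mathfrak g_{x,r}.\tag{5}$$
It depends only on $F(x)$ and $F(z)$. In an apartment containing $x$ and $z$, it says that each $\psi-r$ that is nonzero at $x$ has the same sign at $z$. This has two consequences.

- Condition (5) holds for all $z$ in a small ball about $x$ in one apartment. By (B1) it holds in the ball of the same radius in $\mathcal B$.
- Condition (5) implies $(x,z]\subset F(z)$, so $x\in\overline{F(z)}$. This applies to every point of $F(x)$, so $F(x)\subset\overline{F(z)}$.

(i)⇒(ii). We may assume $y\ne x$. Choose $z\in(x,y]$ close to $x$. By (2), $\mathcal B(\tau)$ meets each apartment in a convex set, so $z\in\mathcal B(\tau)$. Since $F(x)\subset\overline{F(z)}$, maximality gives $F(z)=F(x)$. Each $\psi\in\Psi_x$ therefore equals $r$ at $x$ and at $z$, and hence at $y$.

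(ii)⇒(iii). This is Lemma 1(c).

(iii)⇒(i). Suppose $F(x)\subset\overline{F'}$ for a facet $F'\subset\mathcal B(\tau)$. Choose $z\in F'$ close to $x$, so that (5) holds. Since $\dim V_{x,r}\le\dim V_{z,r}$, the two outer inclusions in (5) are equalities. So $F'=F(x)$. ∎

By (ii), in a common apartment the span of a maximal facet contains the span of any other facet of $\mathcal B(\tau)$. By (ii) and (iii), the spans are equal exactly when the other facet is also maximal. So "maximal" may equally be read as "of maximal dimension".

## 8. Proof of the theorem

**Part (a).** A degenerate pair $(F,e)$ has a lift by Proposition 5. By Proposition 3, $\mathcal O(F,e)$ exists, and
$$\mathcal O(F,e)=GX\quad\text{for every lift }(Y,H,X)\text{ of }(F,e).\tag{6}$$
Conjugate pairs clearly have the same orbit. If two degenerate pairs are aligned, Proposition 5 and (6) show that the orbit of each meets the coset of the other. The two orbits then have the same dimension, so they are equal by uniqueness.

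**Part (c).** Fix a nilpotent orbit $\mathcal O$ and a triple $\tau=(Y,H,X)$ with $X\in\mathcal O$. For $x\in\mathcal B(\tau)$ put
$$a_x=(F(x),\,X+\mathfrak g_{x,r+}).$$
By (6), $a_x$ has orbit $\mathcal O$. Conversely, if $(F,e)$ has orbit $\mathcal O$, then every lift of it is conjugate to $\tau$, by (6) and (H2). So the degenerate pairs with orbit $\mathcal O$ are exactly the conjugates of the pairs $a_x$.

By Proposition 4 we may define
$$\delta=\min\{\dim V_{x,r}:x\in\mathcal B(\tau)\}.$$
This number is unchanged if $\tau$ is replaced by a conjugate. By Lemma 6, a pair $(F,e)$ with orbit $\mathcal O$ is therefore distinguished if and only if $\dim V_F=\delta$. This proves (c).

**Part (b).** If $x$ attains the minimum $\delta$, then $a_x$ is a distinguished pair with orbit $\mathcal O$. This proves surjectivity.

Any two distinguished pairs with orbit $\mathcal O$ are conjugate to pairs $a_x$ and $a_y$, where $x$ and $y$ both attain the minimum. In an apartment containing $x$ and $y$, Lemma 6(ii) gives $\Psi_x=\Psi_y$. Both cosets contain $X$, so $a_x$ and $a_y$ are aligned by Lemma 1(b). The two original pairs are therefore related by $\sim$.

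Together with (a), this shows that two distinguished pairs are related by $\sim$ exactly when they have the same orbit. Hence $\sim$ is an equivalence relation on $I_r^d$, and the induced map is a bijection. ∎
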